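# A short proof of Zimmer's compactness criterion for Hankel operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zimmer characterized the compact and the bounded Hankel operators on the Bergman space of a domain with bounded intrinsic geometry. We prove his theorem directly from the definition of these domains. The proof uses Jacobi fields, Green's formula, the maximum principle and two classical $L^2$ estimates for $\bar\partial$. It needs no Ricci flow, no uniform holomorphic charts and no curvature estimates for the Bergman metric.

## 1. Introduction

A domain $\Omega\subset\mathbb C^n$ has *bounded intrinsic geometry* [Z1] if it carries

- a complete Kähler metric $g$ with bounded sectional curvature and positive injectivity radius, and
- a real $C^2$ function $\lambda$ whose Levi form is uniformly comparable to $g$, with $|d\lambda|_g$ bounded.

Let $\mu$ be Lebesgue measure and $\|\cdot\|$ the norm of $L^2=L^2(\Omega,\mu)$. Let $P$ be the orthogonal projection onto the Bergman space $A^2=L^2\cap\mathcal O(\Omega)$. The Hankel operator with symbol $\phi$ is
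$$H_\phi f=\phi f-P(\phi f),\qquad \operatorname{dom}H_\phi=\{f\in A^2:\phi f\in L^2\}.$$
Write $g_\Omega$, $B_\Omega(\zeta,r)$ and $dV_\Omega$ for the Bergman metric, its balls and its volume form, and put
$$G^\Omega_r(\zeta)=\inf\Big\{\int_{B_\Omega(\zeta,r)}|\phi-h|^2\,dV_\Omega:\ h\in\mathcal O(B_\Omega(\zeta,r))\Big\}.$$
The notation $\zeta\to\partial\Omega$ means that $\zeta$ leaves every compact subset of $\Omega$.

**Theorem.** *Let $\Omega$ have bounded intrinsic geometry. Let $\phi\in L^2_{\rm loc}(\Omega)$, and suppose that $H_\phi$ is densely defined.*

1. *$H_\phi$ extends to a compact operator on $A^2$ if and only if, for some $r>0$, $G_r^\Omega(\zeta)\to0$ as $\zeta\to\partial\Omega$.*
2. *$H_\phi$ extends to a bounded operator on $A^2$ if and only if $G^\Omega_r$ is bounded for some $r>0$.*

### Previous work

Criteria of this kind are due to Luecking [Lu] for the disc and to Li [Li] for strongly pseudoconvex domains. For bounded $\Omega$ and $\phi\in L^2$, the Theorem is due to Zimmer, and part 1 is the main theorem of [Z2]. His proof is the only one I know. It has two layers.

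The geometric layer comes from [Z1]. The metric $g$ is regularized using Shi's Ricci flow estimates [Sh], and a theorem of Wu and Yau [WY] supplies uniform holomorphic charts. The Bergman kernel and its derivatives are estimated in these charts. This bounds the curvature and injectivity radius of $g_\Omega$.

The second layer [Z2] derives further kernel estimates, characterizes the bounded and the compact multiplication operators, and proves a criterion for $C^1$ symbols. It then splits $\phi$ into two symbols to which these criteria apply. Recent work on Toeplitz operators [COT] still takes Zimmer's geometric estimates as its input.

### What is new

The contribution is the proof, which uses no result from [Z1] or [Z2].

- The geometric layer is replaced by three short lemmas about one geodesic ball of the *given* metric $g$. Geodesic normal coordinates are not holomorphic, but their $\bar\partial$ vanishes to second order at the centre, with a constant that depends only on the curvature bound. This is enough for Hörmander's method. Derivatives of the curvature never occur, so the metric need not be regularized.
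- The operator theory reduces to two inequalities, (1) and (2) below. There are no auxiliary operators, and local approximants are never compared on overlaps.

As a by-product, $\Omega$ need not be bounded and $\phi$ need only be locally square integrable.

The individual techniques are classical. Testing on reproducing kernels and gluing local approximants are as in [Lu, Li, Z2]. Singular weights made from the distance function go back to Siu–Yau [SY] and Greene–Wu [GW]; see also [T, W] for peak sections. Zimmer [Z1] also builds negative plurisubharmonic weights from $\lambda$. The maximum principle argument in Lemma 2 is that of Liu's three circle theorem [L].

## 2. Notation and the two quoted theorems

From now on, balls $B(\zeta,r)$, distances, pointwise norms and the volume $dV$ refer to $g$. Define the positive function $D$ by
$$dV=D\,d\mu .$$
Balls are relatively compact because $g$ is complete. Positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $(\Omega,g,\lambda)$. Constants $C_r$ may also depend on $r$. Fix a smooth function $\eta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$.

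For a real function $u$ and a real unit tangent vector $X$, put
$$Lu(X)=\nabla^2u(X,X)+\nabla^2u(JX,JX).$$
Since $g$ is Kähler, this is the Levi form of $u$ up to a fixed positive factor. We write $Lu\ge a$ if $Lu(X)\geq a$ for all unit $X$.

We quote two theorems on solving $\bar\partial u=\alpha$, where $\alpha$ is a smooth $\bar\partial$-closed $(0,1)$-form on $\Omega$. In each, the integral on the right is assumed finite.

**(H) Hörmander–Demailly** [D, Théorème 5.1]. *If $\psi$ is plurisubharmonic on $\Omega$ and $L\psi\ge1$ in the sense of currents near $\operatorname{supp}\alpha$, there is a solution with*
$$\int|u|^2e^{-\psi}d\mu\le C\int|\alpha|^2e^{-\psi}d\mu .$$

**(DF) Donnelly–Fefferman** [DF]; see also [G, 1.4.A]. *There is a solution with*
$$\|u\|^2\le C\int|\alpha|^2d\mu .$$

These are the usual statements for $(n,1)$-forms, applied to $\alpha\wedge dz$, where $dz=dz^1\wedge\dots\wedge dz^n$. Indeed, $|u\,dz|^2dV=c_n|u|^2d\mu$ and $|\alpha\wedge dz|^2dV=c_n|\alpha|^2d\mu$.

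Theorem (H) holds on every complete Kähler manifold. Theorem (DF) holds for every complete Kähler metric that has a potential with bounded gradient. We apply it to $i\partial\bar\partial\lambda$, which is comparable to $g$. Here $\lambda$ may be taken smooth, by approximation in the fine $C^2$ topology.

Let $K(z,\zeta)$ be the Bergman kernel and $K(\zeta)=K(\zeta,\zeta)$. We use the standard extremal formulas
$$K(\zeta)=\sup_{\|f\|\le1}|f(\zeta)|^2,\qquad K(\zeta)\,g_\Omega(X,X)=\sup_{\|f\|\le1,\ f(\zeta)=0}|df_\zeta(X)|^2,$$
where $f\in A^2$; the second holds wherever $K(\zeta)>0$. At such points the unit vector $k_\zeta=K(\cdot,\zeta)/\sqrt{K(\zeta)}$ satisfies $f(\zeta)=\sqrt{K(\zeta)}\,\langle f,k_\zeta\rangle$.

## 3. Proof of the Theorem

We need the following estimates, which are proved from scratch in Section 4. Versions of them appear in [Z1, Z2].

**Proposition.** *There is $r_0>0$ such that the following hold for all $\zeta\in\Omega$.*

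**(A)** *For $0<r\le r_0$ we have $V(B(\zeta,r))\asymp r^{2n}$, and*
$$|f(\zeta)|^2\le Cr^{-2n}D(\zeta)\int_{B(\zeta,r)}|f|^2d\mu\qquad(f\in A^2).$$

**(B)** *$K\asymp D$ and $g_\Omega\asymp g$ on $\Omega$.*

**(C)** *$|k_\zeta|^2\ge cD$ on $B(\zeta,r_0)$.*

Define $G_r$ like $G_r^\Omega$, using $g$ in place of $g_\Omega$. It is nondecreasing in $r$. By (B) there is $a\ge1$ with $cG_{r/a}\le G^\Omega_r\le CG_{ar}$ for all $r$. So it suffices to prove the Theorem for $G_r$.

### Necessity

Suppose that $H_\phi$ has a bounded extension $T$. Then $\phi f-Tf$ is holomorphic for every $f\in A^2$. Indeed, take $f_k\in\operatorname{dom}H_\phi$ converging to $f$ in $A^2$, hence locally uniformly. The holomorphic functions $\phi f_k-Tf_k=P(\phi f_k)$ converge to $\phi f-Tf$ in $L^2_{\rm loc}$.

By (C), the function $h=\phi-Tk_\zeta/k_\zeta$ is therefore holomorphic on $B(\zeta,r_0)$, and
$$G_{r_0}(\zeta)\le\int_{B(\zeta,r_0)}|Tk_\zeta|^2\frac{D}{|k_\zeta|^2}\,d\mu\le C\|Tk_\zeta\|^2.\tag{1}$$
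Thus $G_{r_0}$ is bounded. For each $f\in A^2$, (A), (B) and completeness give
$$|\langle f,k_\zeta\rangle|^2=\frac{|f(\zeta)|^2}{K(\zeta)}\le C\int_{B(\zeta,r_0)}|f|^2d\mu\longrightarrow0\qquad(\zeta\to\partial\Omega).$$
So $k_\zeta\to0$ weakly. If $T$ is compact, (1) shows that $G_{r_0}(\zeta)\to0$.

### Sufficiency

Suppose that $G_r$ is bounded or tends to $0$ at $\partial\Omega$. We may assume $r\le r_0/3$. Choose a maximal $r/2$-separated set $\{\zeta_j\}$, and put $B_j=B(\zeta_j,r)$ and $B_j^*=B(\zeta_j,2r)$. These families of balls are locally finite.

The balls $B(\zeta_j,r/4)$ are disjoint, and those with $z\in B_j^*$ lie in $B(z,3r)$. By (A), each point $z$ thus lies in at most $C$ of the $B_j^*$. Hence
$$W=\sum_jG_r(\zeta_j)\,\mathbf 1_{B_j^*}$$
is bounded, and tends to $0$ at $\partial\Omega$ if $G_r$ does.

The balls $B(\zeta_j,r/2)$ cover $\Omega$. Dividing the functions $\eta(\operatorname{dist}(\zeta_j,\cdot)/r)$ by their sum gives a partition of unity $\{\chi_j\}$ with $\operatorname{supp}\chi_j\subset B_j$ and $|d\chi_j|\le C_r$. It is smooth, since we may take $r_0$ below the injectivity radius.

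Let $h_j$ be the orthogonal projection of $\phi$ onto the holomorphic functions in $L^2(B_j,dV)$. It attains the infimum $G_r(\zeta_j)$. For $f\in\operatorname{dom}H_\phi$, put $F=f\sum\chi_jh_j$. Since $\sum\chi_j=1$ and $\sum\bar\partial\chi_j=0$,
$$F-\phi f=\sum_j(h_j-\phi)f\,\chi_j,\qquad \bar\partial F=\sum_j(h_j-\phi)f\,\bar\partial\chi_j .$$
By (A), $|f|^2\le C_rD\int_{B_j^*}|f|^2d\mu$ on $B_j$. With the bounded overlap, this gives
$$\|F-\phi f\|^2+\int|\bar\partial F|^2d\mu\le C_r\sum_j\int_{B_j}|\phi-h_j|^2|f|^2d\mu\le C_r\int W|f|^2d\mu .$$
In particular $F\in L^2$. Solve $\bar\partial u=\bar\partial F$ by (DF). Then $F-u\in A^2$, so
$$\|H_\phi f\|^2\le\|\phi f-F+u\|^2\le C_r\int W|f|^2d\mu.\tag{2}$$

Hence $H_\phi$ has a bounded extension $T$, which obeys the same bound on all of $A^2$. A weakly null sequence $f_k$ in $A^2$ is bounded and tends to $0$ locally uniformly. If $W\to0$ at $\partial\Omega$, it follows that $\int W|f_k|^2d\mu\to0$, so $T$ is compact. ∎

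## 4. Proof of the Proposition

Fix $\zeta$ and let $\rho=\operatorname{dist}(\zeta,\cdot)$. Choose $(1,0)$-covectors $\theta^1,\dots,\theta^n$ at $\zeta$ with $g=\sum|\theta^j|^2$. Within the injectivity radius, extend them by parallel transport along the geodesics from $\zeta$. They still satisfy $g=\sum|\theta^j|^2$, and they remain of type $(1,0)$ because $g$ is Kähler. The normal coordinates $w^j=\theta^j_\zeta\circ\exp_\zeta^{-1}$ satisfy $\rho^2=\sum|w^j|^2$.

**Lemma 1 (normal coordinates).** *There is $R\in(0,1)$, smaller than the injectivity radius and independent of $\zeta$, such that for $\rho\le R$*
$$dw^j=\theta^j+O(\rho^2),\qquad \nabla^2\rho^2=2g+O(\rho^2),\qquad\nabla\theta^j=O(\rho).$$

*Proof.* The curvature tensor is bounded, since the sectional curvature is. For $a,b\in T_\zeta\Omega$ with $|a|=\rho$, consider the geodesics $\gamma_s(t)=\exp_\zeta (t(a+sb))$, $0\le t\le1$. The Jacobi field $Y=\partial_s\gamma_s|_{s=0}$ satisfies $Y(0)=0$, $Y'(0)=b$ and $|Y''|\le C\rho^2|Y|$. By Gronwall's inequality, in a parallel frame,
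$$Y(t)=tb+O(\rho^2|b|),\qquad Y'(t)=b+O(\rho^2|b|).$$
For small $R$, the vector $X=Y(1)$ is thus an arbitrary tangent vector at $\exp_\zeta a$, and $|X|\asymp|b|$. The first two claims follow from $dw^j(X)=\theta^j_\zeta(b)$ and $\nabla_X\operatorname{grad}\rho^2=2Y'(1)$.

Finally, $\nabla_t\theta^j=0$ for all $s$. Commuting derivatives gives $|\nabla_t\nabla_s\theta^j|\le C\rho|b|$ at $s=0$. Since $\nabla_s\theta^j=0$ at $t=0$, integration in $t$ gives the third claim. ∎

After decreasing $R$, the metric $g$ is comparable to $\sum|dw^j|^2$ for $\rho\le R$. This proves the volume estimate in (A). We may also assume that
$$L\rho^2=4+O(\rho^2)\ge1 .$$
The chain rule gives
$$L\log\rho^2(X)=4\rho^{-2}\big(1-d\rho(X)^2-d\rho(JX)^2\big)+O(1).$$
The expression in parentheses is nonnegative, and it vanishes for $X=\nu:=\operatorname{grad}\rho$. So there is a constant $C_0$ with
$$L\log\rho^2\ge-C_0,\qquad |L\log\rho^2(\nu)|\le C_0\qquad(0<\rho\le R).\tag{3}$$

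**Lemma 2 (upper bounds).** *Let $f\in A^2$. The mean value inequality in* (A) *holds for $r\le R$. If $f(\zeta)=0$, then*
$$|f|^2\le C\rho^2D\,\|f\|^2\quad\text{on }B(\zeta,R).\tag{4}$$

*Proof.* The Ricci form $-i\partial\bar\partial\log D$ is bounded. So for a large constant $A$, the function $q=A\rho^2-\log D$ satisfies $Lq\ge C_0+1$ for $\rho\le R$. Then $v=|f|^2e^q$ is smooth and plurisubharmonic there, so $\Delta v\ge0$. Also $v\asymp|f|^2/D$.

Let $I(t)=\int_{\rho<t}v\,dV$. Green's formula and $\Delta\rho^2=4n+O(\rho^2)$ give
$$0\le\int_{\rho<t}(t^2-\rho^2)\Delta v\,dV=2tI'(t)-\int_{\rho<t}v\,\Delta\rho^2\,dV\le2tI'(t)-(4n-Ct^2)I(t).$$
Thus $e^{Ct^2/4}t^{-2n}I(t)$ is nondecreasing. Its limit at $t=0$ is $\pi^nv(\zeta)/n!$. Since $I(r)\le C\int_{B(\zeta,r)}|f|^2d\mu$, the mean value inequality follows.

Now let $f(\zeta)=0$ and $0<\tau<1$. The function $v/\rho^{2\tau}$ extends continuously by $0$ at $\zeta$. It has no positive maximum in $B(\zeta,R)$, because wherever $f\ne0$,
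$$L\log(v/\rho^{2\tau})(\nu)=Lq(\nu)-\tau L\log\rho^2(\nu)\ge1$$
by (3). So its maximum on $\{\rho\le R\}$ is attained where $\rho=R$. The mean value inequality, applied at those points, gives $v\le C\|f\|^2$ there. Letting $\tau\to1$ proves (4). ∎

**Lemma 3 (peak functions).** *For every unit vector $X$ at $\zeta$ there are $f_0,f_1\in A^2$ of norm at most $C$ with*
$$|f_0(\zeta)|^2=D(\zeta),\qquad f_1(\zeta)=0,\qquad|df_1(X)|^2=D(\zeta).$$

*Proof.* Choose the coframe so that $\theta^1(X)=1$, and write $\theta^1\wedge\dots\wedge\theta^n=\sigma\,dz$. Then $|\sigma|^2=D$. By Lemma 1,
$$\bar\partial\sigma\wedge dz=d(\theta^1\wedge\dots\wedge\theta^n)=O(\rho),$$
which means that $|\bar\partial\sigma|\le C\rho|\sigma|$. Lemma 1 also gives $\bar\partial w^1=O(\rho^2)$, because $\theta^1$ has type $(1,0)$.

Put $\chi=\eta(\rho/R)$. For $m\in\{0,1\}$, the smooth function $F_m=\chi\,(w^1)^m\sigma$ is supported in $B(\zeta,R)$ and satisfies
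$$\|F_m\|\le C,\qquad|\bar\partial F_m|^2\le C\rho^{2m+2}D.\tag{5}$$

We next build a weight. Put $E=e^{-\varepsilon(\lambda-\lambda(\zeta))}$. Since $L\lambda\ge c$ and $|d\lambda|\le C$, for a small fixed $\varepsilon>0$ and every unit vector $Z$,
$$L(-E)(Z)=\varepsilon E\,\big(L\lambda(Z)-\varepsilon\, d\lambda(Z)^2-\varepsilon\, d\lambda(JZ)^2\big)\ge cE.$$
The bound on $d\lambda$ also gives $E\asymp1$ on $B(\zeta,R)$.

The function $\chi\log\rho^2$ is supported in $B(\zeta,R)$, and $L(\chi\log\rho^2)\ge-C$ away from $\zeta$. This follows from (3) where $\rho<R/2$, and from the bounds on the gradient and Hessian of $\rho^2$ where $R/2\le\rho\le R$. So for a large constant $M$,
$$\psi=(n+m)\,\chi\log\rho^2-ME$$
satisfies $L\psi\ge0$ on $\Omega$ and $L\psi\ge1$ on $B(\zeta,R)$. These inequalities extend across $\zeta$, where $\psi\to-\infty$. Moreover $\psi\le0$ on $\Omega$, and $e^{-\psi}\asymp\rho^{-2n-2m}$ on $B(\zeta,R)$.

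By (H) and (5), there is $u$ with $\bar\partial u=\bar\partial F_m$ and
$$\|u\|^2\le\int|u|^2e^{-\psi}d\mu\le C\int_{B(\zeta,R)}\rho^{2-2n}\,dV\le C.$$
Then $f_m=F_m-u$ is holomorphic and has norm at most $C$. In particular $u$ is smooth. Since $|u|^2\rho^{-2n-2m}$ is integrable near $\zeta$, the Taylor polynomial of $u$ of degree $m$ at $\zeta$ is zero. Therefore $f_0(\zeta)=\sigma(\zeta)$, $f_1(\zeta)=0$ and $df_1(X)=\sigma(\zeta)$. ∎

*Proof of the Proposition.* Part (A) has been proved for any $r_0\le R$.

For (B), use the two extremal formulas of Section 2 with $|X|=1$. Lemma 2 bounds both suprema above by $CD(\zeta)$, and Lemma 3 bounds both below by $cD(\zeta)$. Thus $K\asymp D$ and $g_\Omega\asymp g$.

For (C), let $z\in B(\zeta,R)$ and put
$$f=k_z-\langle k_z,k_\zeta\rangle k_\zeta,\qquad s=1-|\langle k_z,k_\zeta\rangle|^2 .$$
Then $f(\zeta)=0$, $\|f\|^2=s$ and $f(z)=s\sqrt{K(z)}$. By (4),
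$$s^2K(z)\le C\rho(z)^2D(z)\,s,$$
so $s\le C\rho(z)^2$ by (B). Choose $r_0\le R$ with $Cr_0^2\le\frac12$. For $z\in B(\zeta,r_0)$ we obtain
$$|k_\zeta(z)|^2=(1-s)K(z)\ge cD(z).\qquad∎$$
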